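\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}{\mathfrak}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\vp}{\varpi}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
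\DeclareMathOperator{\ng}{neg}

\begin{document}
\title{Representations having vectors fixed by an arbitrary Levi subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every Levi subgroup $L$ of every simple complex algebraic group, we determine the irreducible representations that contain a nonzero $L$-fixed vector. Smilga had done this for the Levi subgroups attached to real forms. The answer is in closed form in all types except~$A$, where it is a recursive system of linear inequalities. It follows that the corresponding highest weights form a saturated submonoid of the root lattice in all simply laced types, including $E_6$, $E_7$ and~$E_8$.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Let $G$ be a simple complex algebraic group and let $L$ be a Levi subgroup, that is, the centralizer of a torus. We ask which irreducible representations of~$G$ contain a nonzero $L$-fixed vector. By Frobenius reciprocity, these are the ones that occur in the coordinate ring of the semisimple adjoint orbit $G/L$.

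Smilga \cite{Smi20} met this question in connection with proper affine actions of free groups. He answered it when $L$ is the complexified centralizer of a maximal split torus in a real form of~$G$, and suggested that an extension to all Levi subgroups should be possible. Real forms supply few of them: about $n/2$ conjugacy classes in $\SL_n$, which has one class for each partition of~$n$, and $3$ of the $41$ classes in~$E_8$. The answer is also classical when $G/L$ is symmetric or spherical \cite{Kra79}. Here we treat all Levi subgroups.

General results on branching stop short of a classification. Littelmann's rule \cite{Lit95} decides one highest weight at a time. The theorems of Berenstein--Sjamaar \cite{BS00} and Ressayre \cite{Res10} express the convex cone spanned by the highest weights in terms of Schubert calculus, but do not say which lattice points of that cone occur. Branching to Levi subgroups is a special case of tensor product decomposition (see \cite{HKM12}). So saturation for our problem follows in type~$A$ from the theorem of Knutson and Tao \cite{KT99}, and in type~$D$ from the recent preprint \cite{OAI26}, which we do not use. We know of no earlier proof in type~$E$.

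\subsection{Basic notations}

\begin{enumerate}
\item The group $G$ is simply connected, with Lie algebra~$\g$, maximal torus~$T$, Borel subgroup $B\supset T$, Weyl group~$W$, roots~$\Delta$ and positive roots~$\Delta^+$. Simple roots~$\alpha_i$ and fundamental weights~$\vp_i$ are numbered as in Bourbaki. We identify weights and coweights by an invariant scalar product. The set of dominant weights in the root lattice is~$Q^+$.
\item We write $\lambda=\sum x_i\vp_i$. In classical types we also write $\lambda=\sum_{i=1}^n\lambda_ie_i$, and put $|\lambda|=\sum\lambda_i$, $\lambda_i=0$ for $i>n$, and $c_i=e_1+\dots+e_i$. In type~$D_n$, the automorphism $\sigma$ changes the sign of~$\lambda_n$.
\item $V_\lambda(H)$ is the irreducible module of highest weight~$\lambda$ of a connected reductive group~$H$, and $V_\lambda=V_\lambda(G)$. For reductive $H\subset G$, put
\[\MM(H)=\{\lambda \text{ dominant}\mid V_\lambda^H\neq0\}.\]
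This set depends only on the conjugacy class of~$H$, decreases when $H$ grows, and is stable under the duality $\lambda\mapsto\lambda^*$. Levi subgroups $L$ are assumed to contain~$T$, so $\MM(L)\subset\MM(T)=Q^+$. They need not be standard. The root system of~$L$ is~$\Delta_L$.
\item In classical types we describe $L$ by its image in the matrix group. In type $A_{n-1}$ it is given by its block sizes $\bn=(n_1,\dots,n_k)$. In types $B_n$, $C_n$, $D_n$ it is
\[\GL_{n_1}\times\dots\times\GL_{n_k}\times G_m,\qquad n_1\geq\dots\geq n_k,\quad n_1+\dots+n_k+m=n,\]
where $G_m$ is $\SO_{2m+1}$, $\Sp_{2m}$, $\SO_{2m}$ respectively. In type~$D_n$ we assume $n\ge3$, and we count $\SO_2$ as $\GL_1$, so that $m\neq1$. In exceptional types we name $L$ by its root system, with a tilde for short roots.
\item Let $\bn\in\ZZ_{\geq0}^k$ have sum~$n$ and let $\ba\in\ZZ^k$. We define a set $\HH(\bn,\ba)$ by induction on~$n$. It consists of the nonincreasing $\lambda\in\ZZ^n$ such that $|\lambda|=\ba\cdot\bn$ and
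\begin{equation}\label{eq:horn}
\sum_{i\in I}\lambda_i\geq\ba\cdot\bd
\end{equation}
for every integer vector $\bd$ with $0\leq d_j\leq n_j$ and with sum $d\notin\{0,n\}$, and every $I=\{i_1<\dots<i_d\}\subset\{1,\dots,n\}$ such that
\[\pi(I):=(i_d-d,\dots,i_1-1)\in\HH(\bd,\bn-\bd).\]
\end{enumerate}

\subsection{Statement of main result}

\begin{mainthm}
Let $L$ be any proper Levi subgroup of~$G$.
\begin{itemize}
\item[(i)] In type $A_{n-1}$, we have $\MM(L)=\HH(\bn,\mathbf 0)$.
\item[(ii)] In types $B_n$, $C_n$ and $D_n$, the set $\MM(L)$ is given by Table~\ref{tab:classical}.
\item[(iii)] In exceptional types, $\MM(L)=Q^+$ except in the cases listed in Table~\ref{tab:exceptional}.
\end{itemize}
\end{mainthm}

\begin{table}[ht]
\centering\small
\caption{Types $B$, $C$, $D$. In the third line $L$ has roots $e_i-e_j$; apply $\sigma$ for the other class when $n$ is even. In the fourth line, $\eps_i=1$ for $i\leq q$, $\eps_i=(-1)^{i-q}$ for $q<i<p$, and $\eps_i=-1$ for $i\geq p$.}\label{tab:classical}
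\begin{tabular}{llp{7.2cm}}
\toprule
$\g$ & $L$ & $\lambda\in Q^+$ lies in $\MM(L)$ iff\\
\midrule
$B_n$ & any & $\lambda_{2(n-m)+1}=0$, and $\lambda_{2m+1}>0$ if $|\lambda|$ is odd\\
$C_n$ & any & $\lambda_{2(n-m)+1}=0$, and no odd integer occurs more than $2(n-n_1)$ times among the $\lambda_i$\\
$D_n$ & $\GL_n$ & $\lambda_{2i-1}=\lambda_{2i}$ for all $i\geq1$\\
$D_n$, $n$ odd & $\GL_p\times\GL_q$, $p>q\geq1$ & $\eps_1\lambda_1+\dots+\eps_{n-1}\lambda_{n-1}\geq|\lambda_n|$\\
$D_n$, $n$ odd & $\GL_p\times\SO_{2m}$, $p>m\geq2$ & $\lambda_1\geq\lambda_{n-1}+|\lambda_n|$\\
$D_n$ & all other cases & $\lambda_{2(n-m)+1}=0$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\small
\caption{Exceptional types. In $E_6$ we put $u=\frac13(x_6-x_1-2x_3-x_5)$ and $v=\frac13(x_3-x_1-4x_5-2x_6)$, and $u^*$, $v^*$ are obtained by exchanging $x_1\leftrightarrow x_6$ and $x_3\leftrightarrow x_5$. All four are integers on $Q^+$.}\label{tab:exceptional}
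\begin{tabular}{lll}
\toprule
$\g$ & $L$ & $\lambda\in Q^+$ lies in $\MM(L)$ iff\\
\midrule
$G_2$ & $\tilde A_1$ & $x_1\neq1$\\
$F_4$ & $\tilde A_2$ or $\tilde A_2A_1$ & $(x_2,x_3,x_4)\neq(0,0,1)$\\
 & $C_3$ & $x_3$ and $x_4$ are even\\
$E_6$ & $A_4$ & $\max(u,u^*)\leq x_4$\\
 & $A_4A_1$ & $\max(u,u^*)\leq x_4$ and $\max(2u,2u^*,v,v^*)\leq x_2+x_4$\\
 & $A_5$ & $x_1=x_6$ and $x_3=x_5$\\
 & $D_5$ & $x_1=x_6$ and $x_3=x_4=x_5=0$\\
$E_7$ & $D_6$ & $x_2=x_5=x_7=0$\\
 & $E_6$ & $x_2=x_3=x_4=x_5=0$\\
$E_8$ & $E_7$ & $x_2=x_3=x_4=x_5=0$\\
\bottomrule
\end{tabular}
\end{table}

The following consequence can be read off from the form of these conditions.

\begin{corollary}
Let $\lambda\in Q^+$, and suppose that a positive multiple of~$\lambda$ lies in $\MM(L)$. Then $2\lambda\in\MM(L)$. If $\g$ is simply laced, then $\lambda\in\MM(L)$.
\end{corollary}

\begin{remark}
Part~(i) is not a closed formula, and we do not remove its redundant inequalities. It is obtained by adapting the solution of Horn's problem \cite{Kly98,KT99,Ful00}. The main novelty lies in parts (ii) and~(iii).
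\end{remark}

\subsection{Strategy of the proof}

As in \cite{Smi20}, we use the fact that $\MM(L)$ is closed under addition, so that it suffices to find fixed vectors for a set of generators. We replace tableaux by three other tools. The first, in Section~\ref{sec:basic}, is a criterion that both proves a linear inequality on $\MM(L)$ and produces fixed vectors on the corresponding wall. The second is degeneration to nilpotent orbits, which settles most exceptional cases in Section~\ref{sec:exc}. The third is skew Howe duality, which shows that in classical types one may also add Young diagrams by taking the union of their rows.

Type~$A$ is treated in Section~\ref{sec:A}, and types $B$, $C$, $D$ in Sections \ref{sec:setup} and~\ref{sec:BCD}. Our treatment of $E_6$ uses the case $D_5$ of Table~\ref{tab:classical}. There is no circularity, since the later sections do not use Section~\ref{sec:exc}.

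\section{Basic remarks}\label{sec:basic}

\subsection{Additivity property}

The following standard argument is used in \cite{Smi20}, where the idea is credited to Vinberg.

\begin{lemma}\label{add}
Let $H\subset H'$ be connected reductive groups. If $V_\mu(H)$ occurs in $V_\lambda(H')$ and $V_{\mu'}(H)$ occurs in $V_{\lambda'}(H')$, then $V_{\mu+\mu'}(H)$ occurs in $V_{\lambda+\lambda'}(H')$. In particular $\MM(L)$ is closed under addition.
\end{lemma}
\begin{proof}
The sum $\bigoplus_\lambda V_\lambda(H')$ is the algebra of functions on the quotient of $H'$ by a maximal unipotent subgroup. It is a domain graded by~$\lambda$. Multiply two highest weight vectors for~$H$.
\end{proof}

\subsection{Walls}

Let $\xi$ be a nonzero rational coweight and let $M$ be its centralizer, with positive roots $\Delta^+\cap\xi^\perp$. For $S\subset\Delta$, put $\ng(S)=\#\{\alpha\in S\mid\langle\alpha,\xi\rangle<0\}$. The next proposition combines the stratification of \cite{Kir84} with a form of the reduction theorems of Brion, Roth and Ressayre \cite{Bri99,Rot10,Res11}. Its hypotheses can be checked without Schubert calculus.

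\begin{proposition}\label{wall}
Assume that:
\begin{itemize}
\item[(a)] $\ng(\Delta^+)=\ng(\Delta_L)$;
\item[(b)] $V_\mu(M)^{L\cap M}\neq0$ for some strictly dominant weight~$\mu$ of~$G$.
\end{itemize}
Then every $\lambda\in\MM(L)$ satisfies $\langle\lambda,\xi\rangle\geq0$. Moreover, every dominant $\lambda$ with $V_\lambda(M)^{L\cap M}\neq0$ lies in $\MM(L)$.
\end{proposition}
\begin{proof}
Rescale $\xi$ so that it is both a weight and a one-parameter subgroup. Let $P\supset M$ be the parabolic subgroup whose roots satisfy $\langle\alpha,\xi\rangle\leq0$. In $X=G/B$, let $C=MB/B$ and $C^+=PB/B$. Let $\rho\colon C^+\to C$ be the retraction $x\mapsto\lim_{t\to\infty}\xi(t)x$. The codimension of $C^+$ is $\ng(\Delta^+)$. So by~(a), the source and the target of
\[\phi\colon L\times_{L\cap P}C^+\longrightarrow X\]
have the same dimension.

For large $r$, the weight $r\mu-\xi$ is strictly dominant, and it defines a projective embedding of~$X$. On~$C$, twisting by the character $\xi$ of $L\cap M$ turns this weight into~$r\mu$. By~(b), the semistable locus $C^{ss}$ of the twisted linearization is nonempty. Thus $L\cdot\rho^{-1}(C^{ss})$ is a component of the unstable stratum of index~$-\xi$ for the action of $L$ on~$X$. By \cite[Theorem~13.5]{Kir84}, this component is isomorphic to $L\times_{L\cap P}\rho^{-1}(C^{ss})$ via~$\phi$. Hence $\phi$ is birational.

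Let $y_\lambda\in V_\lambda$ be a highest weight vector. If $\langle\lambda,\xi\rangle<0$, then $\xi(t)y\to0$ as $t\to\infty$ for every $y\in Py_\lambda$. An $L$-invariant linear form therefore vanishes on $LPy_\lambda$, which is dense in $Gy_\lambda$. So it is zero.

Now let $s\neq0$ be an $(L\cap M)$-invariant linear form on $V_\lambda(M)\subset V_\lambda$. Its existence forces $\langle\lambda,\xi\rangle=0$. So for $y\in Py_\lambda$, the limit $y_0=\lim_{t\to\infty}\xi(t)y$ exists and lies in $My_\lambda$. Let $\mathcal L$ be the line bundle on~$X$ whose space of sections is $V_\lambda^*$. The function $y\mapsto s(y_0)$ is a nonzero $(L\cap P)$-invariant section of $\mathcal L$ over~$C^+$. Through~$\phi$, it defines a nonzero $L$-invariant rational section $\tilde s$ of~$\mathcal L$.

By Luna's theorem \cite{Lun75}, the $(L\cap M)$-invariant polynomials on the fixed space of~$\xi$ in~$V_\lambda$ are integral over $\CC[V_\lambda]^L$. So on $V_\lambda(M)$ we have an equation $s^j+a_1s^{j-1}+\dots+a_j=0$, with $a_i\in\CC[V_\lambda]^L$ homogeneous of degree~$i$. Since $a_i(y)=a_i(y_0)$, the section $\tilde s$ satisfies the same equation. As $X$ is normal, $\tilde s$ is regular.
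\end{proof}

\section{Exceptional Lie algebras}\label{sec:exc}

We write $\theta$ for the highest root.

\subsection{Nilpotent orbits}

The degeneration used in the next lemma goes back to Borho and Kraft \cite{BK79}.

\begin{lemma}\label{nilp}
For $L\neq G$, the monoid $\MM(L)$ contains:
\begin{itemize}
\item in $F_4$, all dominant $\lambda$ with $x_3$ and $x_4$ even;
\item in $E_6$, all self-dual dominant $\lambda$, unless $L$ has type $D_5$;
\item in $E_7$, all of $Q^+$, unless $L$ has type $E_6$ or $D_6$;
\item in $E_8$, all of $Q^+$, unless $L$ has type $E_7$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the nilpotent orbit $A_1+\tilde A_1$, $3A_1$, $4A_1$, $4A_1$ respectively. Its dimension is $28$, $40$, $70$, $128$. By \cite[Section~4 and Theorem~5.1]{Cos10}, its closure is normal, and the highest weights occurring in $\CC[\overline{\mathcal O}]$ are exactly those listed. (For $E_8$ see also \cite{AHV98}.) The closure diagrams \cite[\S13.4]{Car85} show that $\mathcal O$ lies in the closure of every nilpotent orbit of larger dimension.

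Let $\lie n$ be the nilradical of a parabolic subalgebra with Levi factor~$\lie l$. Then $G\lie n$ is the closure of an orbit of dimension $\#\Delta-\#\Delta_L$. Outside the excluded cases, this number exceeds $\dim\mathcal O$. So there is an element $e\in\mathcal O\cap\lie n$.

For a listed $\lambda$, there is thus an equivariant polynomial map $F\colon\g\to V_\lambda$ with $F(e)\neq0$. Choose a semisimple $z\in\g$ with centralizer~$L$. For small $t\neq0$ we have $F(tz+e)\neq0$, and $tz+e$ is conjugate to~$tz$. Hence $F(tz)$ is a nonzero $L$-fixed vector.
\end{proof}

\subsection{The largest Levi subgroups}

The Levi subgroups $D_5\subset E_6$ and $E_6\subset E_7$ are symmetric. Their lines in Table~\ref{tab:exceptional} are instances of the Cartan--Helgason theorem \cite{Kra79}.

\begin{proposition}\label{heis}
Table~\ref{tab:exceptional} is correct for $C_3\subset F_4$, $A_5\subset E_6$, $D_6\subset E_7$ and $E_7\subset E_8$.
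\end{proposition}
\begin{proof}
In these cases $L$ is the centralizer of $\theta^\vee$. It lies in the symmetric subgroup $K=L'\cdot\SL_2$, where $L'$ is the derived group of~$L$. The symmetric space $G/K$ has rank~$4$.

We first check that the listed weights occur. For $F_4$ and $E_6$ this is Lemma~\ref{nilp}. The monoid $\MM(K)$ is generated by $2\vp_1,2\vp_3,\vp_4,\vp_6$ in~$E_7$, and by $\vp_1,\vp_6,2\vp_7,2\vp_8$ in~$E_8$ \cite{Kra79}. Moreover $\dim\g^L=1$. We have $\dim(\Lambda^2\g)^L\geq2$, because $\lie n$ has two irreducible summands. Finally $\Lambda^2\g$ is $\g\oplus V_{\vp_3}$ in~$E_7$ and $\g\oplus V_{\vp_7}$ in~$E_8$. This gives all the generators.

For the converse, choose a maximally split maximal torus $T_1$ for $(G,K)$, and a Borel subgroup $B_1\supset T_1$ with $KB_1$ dense in~$G$. If $\lambda\in\MM(L)$, then $(V_\lambda^*)^{L'}$ is a nonzero $K$-module. So one of its elements is nonzero on the $B_1$-highest weight vector. Hence $\lambda$ is trivial on $T_1\cap L'$.

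In $F_4$, the group $T_1\cap K$ is $(\ZZ/2)^4$. Its image in $K/L'=\operatorname{PGL}_2$ has order at most~$4$. So $\MM(L)$ lies in a sublattice of index at least~$4$, and the listed weights already span a lattice of index~$4$.

In type~$E$, a subsystem $D_4$ containing~$\theta$ provides four orthogonal roots $\beta_i$ with $\sum\beta_i=2\theta$. We may take for the Lie algebra of $T_1$ the span of the four vectors $e_{\beta_i}+e_{-\beta_i}$ and of $\bigcap\ker\beta_i$. This last space lies in $\ker\theta\subset\lie l'$. So $\MM(L)$ spans a space of dimension at most~$4$, which must be the span of the listed weights.
\end{proof}

\subsection{The cases $G_2$ and $F_4$}

\begin{lemma}\label{holes}
Let $\g$ be $G_2$ or $F_4$, with highest short root $\theta_s$. If $\Delta_L$ contains all short simple roots, then $k\theta+\theta_s\notin\MM(L)$ for all $k\geq0$.
\end{lemma}
\begin{proof}
Let $H$ be the subgroup generated by the long root subgroups; it is $\SL_3$ or $\operatorname{Spin}_8$. Let $Z\subset T$ be its center. Write $\g=\lie h\oplus\bigoplus E_j$, where $\lie h$ is the Lie algebra of~$H$. The $E_j$ are the two modules of dimension~$3$, or the three of dimension~$8$.

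Let $G/P\subset\mathbb P(\g)$ be the orbit of $[e_\theta]$, and let $Y$ be the $H$-orbit of that point. The normal space to~$Y$ at~$[y]$ is $\bigoplus[y,E_j]$. In~$G_2$, the element $y$ has rank~$1$ on~$E_j$, and $\lie l\cap E_j$ contains a line. In~$F_4$, it acts on $E_j$ as $a\wedge b$ with $\langle a,b\rangle$ an isotropic plane, and $\lie l\cap E_j$ contains a nondegenerate plane $\langle e_\gamma,e_{-\gamma}\rangle$. In both cases a general $y$ is injective on this line or plane, so $[y,\lie l\cap E_j]=[y,E_j]$. Hence $LHP$ is dense in~$G$.

Let $E$ be the top eigenspace of $\theta^\vee$ in $V_{k\theta+\theta_s}$. It is a $P$-module, of dimension $2$ or~$6$. Its weights have the form $k\theta+\gamma$ with $\gamma$ a short root, and none of them is trivial on~$Z$. Since $Z\subset L$ commutes with~$H$, an $L$-invariant linear form vanishes on $HE$. It therefore vanishes on $LHPE$, and is zero.
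\end{proof}

\begin{proof}[Proof of the Main Theorem for $G_2$]
The adjoint module $V_{\vp_2}$ contains the center of~$\lie l$. If $L$ has no short root, then $L\subset\SL_3$, which fixes a vector in $V_{\vp_1}$.

If $L\simeq\GL_2$ has type $\tilde A_1$, then $V_{\vp_1}$ is the sum of $\lie{sl}_2$, $\CC^2$ and $(\CC^2)^*$. The space $(S^jV_{\vp_1})^L$ has dimension $1,0,2,1$ for $j=0,1,2,3$. Since $S^jV_{\vp_1}=V_{j\vp_1}\oplus S^{j-2}V_{\vp_1}$, we get $2\vp_1,3\vp_1\in\MM(L)$. Lemma~\ref{holes} excludes $x_1=1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem for $F_4$]
By Lemma~\ref{nilp}, we always have $\vp_1,\vp_2,2\vp_4\in\MM(L)$. We use the decompositions
\[\Lambda^2V_{\vp_4}=\g\oplus V_{\vp_3},\qquad S^2V_{\vp_4}=V_{2\vp_4}\oplus V_{\vp_4}\oplus\CC,\qquad\Lambda^2\g=\g\oplus V_{\vp_2}.\]
A standard Levi subgroup with at most one short simple root lies in a subgroup $\operatorname{Spin}_9$. Under the latter, $V_{\vp_4}=\mathbf1+\mathbf9+\mathbf{16}$. The adjoint module $\lie{so}_9$ occurs in both $\Lambda^2\mathbf9$ and $\Lambda^2\mathbf{16}$, but only once in~$\g$. So it occurs in $V_{\vp_3}$. Thus $\vp_3,\vp_4\in\MM(L)$, and $\MM(L)=Q^+$.

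By Proposition~\ref{heis}, only the types $\tilde A_2\subset\tilde A_2A_1$ remain. By Lemma~\ref{holes}, it suffices to show that for $L$ of type $\tilde A_2A_1$, the monoid contains
\[\vp_3,\qquad3\vp_4,\qquad\vp_2+\vp_4,\qquad\vp_3+\vp_4.\]
Up to isogeny, $L=\GL_3\times\SL_2\subset\Sp_6\times\SL_2$, and $V_{\vp_4}=V_{(1,1,0)}\oplus(\CC^6\otimes\CC^2)$. Consider the $\Sp_6$-components on which $\SL_2$ acts trivially. The component $(2,0,0)$ occurs in the exterior square of each summand of $V_{\vp_4}$, and once in~$\g$. So it occurs in $V_{\vp_3}$. The same count with symmetric squares puts $(1,1,0)$ in $V_{2\vp_4}$. The component $(3,1,0)$ of $\Lambda^2\lie{sp}_6$ lies in $V_{\vp_2}$. By Lemma~\ref{add}, $(2,2,0)$ occurs in $V_{3\vp_4}$ and $(4,2,0)$ occurs in $V_{\vp_2+\vp_4}$. Partitions with even parts have $\GL_3$-fixed vectors, so we get the first three weights.

Finally, $\vp_3+\vp_4$ is half the sum of the short positive roots. By Weyl's formula, its character is the product of the $e^{\gamma/2}+e^{-\gamma/2}$ over these roots (see \cite{Pan01}). So its restriction to the subgroup of type $A_2\tilde A_2$ is $(\mathbf1\boxtimes\mathbf8)\otimes\Lambda(\mathbf3\boxtimes\mathbf3)$. Since $\Lambda^3(\mathbf3\boxtimes\mathbf3)$ contains $\mathbf8\boxtimes\mathbf8$, this restriction contains $\mathbf8\boxtimes\mathbf1$. The latter has a vector fixed by $L=\GL_2\times\SL_3$.
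\end{proof}

\subsection{The case $E_6$}

Here $Q^+$ is defined by $x_1+x_5\equiv x_3+x_6\pmod3$. It is generated by self-dual weights, by
\begin{equation}\label{eq:five}
3\vp_1,\qquad3\vp_3,\qquad\vp_1+\vp_3,\qquad2\vp_1+\vp_5,\qquad\vp_1+2\vp_5,
\end{equation}
and by the duals of these five. Recall that $V_{\vp_3}=\Lambda^2V_{\vp_1}$.

\begin{lemma}\label{D5}
If $L$ has type $D_4$ or $A_3A_1$, then $\MM(L)=Q^+$. If $L$ has type $A_4$, then $3\vp_3\in\MM(L)$.
\end{lemma}
\begin{proof}
We restrict to a Levi subgroup of type~$D_5$, writing central characters as subscripts. We have $V_{\vp_1}=\mathbf1_4+\mathbf{16}_1+\mathbf{10}_{-2}$. So $V_{\vp_3}$ contains $\mathbf{16}_5$, $\mathbf{10}_2$, $\overline{\mathbf{16}}_{-1}$ and $\mathbf{45}_{-4}$, and its dual $V_{\vp_5}$ contains $\mathbf{10}_{-2}$ and $\mathbf{45}_4$.

Apply Lemma~\ref{add}, in the order of \eqref{eq:five}, to the products
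\[\mathbf1_4\,\mathbf{10}_{-2}^2,\qquad\mathbf{10}_2^2\,\mathbf{45}_{-4},\qquad\mathbf1_4\,\mathbf{45}_{-4},\qquad\mathbf{10}_{-2}^2\,\mathbf{45}_4,\qquad\mathbf1_4\,\mathbf{10}_{-2}^2.\]
We obtain components with trivial central character, of highest weight $2e_1$, $3e_1+e_2$ or $e_1+e_2$. By Table~\ref{tab:classical}, these have vectors fixed by $\GL_1\times\SO_8$ and vectors fixed by $\GL_2\times\SO_6$. With Lemma~\ref{nilp}, this proves the first claim.

The product $\mathbf{16}_5\,\overline{\mathbf{16}}_{-1}\,\mathbf{45}_{-4}$ gives the component $(2,2,1,1,0)_0$ of $V_{3\vp_3}$, which has a $\GL_5$-fixed vector.
\end{proof}

\begin{lemma}\label{A2A2A1}
If $L$ has type $A_2A_2A_1$, then $\MM(L)=Q^+$.
\end{lemma}
\begin{proof}
Realize $V_{\vp_1}$ as the space of triples $(A,B,C)$ of $3\times3$ matrices, with invariant cubic form $\det A+\det B+\det C-\tr(ABC)$. The subgroup $\SL_3^3$ acts by
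\[(A,B,C)\mapsto(g_1Ag_2^{-1},\,g_2Bg_3^{-1},\,g_3Cg_1^{-1}),\]
and $L$ is defined by requiring $g_3$ to commute with $D=\diag(0,0,1)$.

For $y=(A,B,C)$, $y'=(A',B',C')$ and $z\in V_{\vp_1}^*=V_{\vp_6}$, put
\[X=BC'-B'C,\qquad Y=BDC'-B'DC,\]
and let $Z$ be the component of~$z$ dual to~$A$. The matrices $X$ and $Y$ are linear in $y\wedge y'$. Under~$L$, each of $X,Y,Z$ transforms by $g_2(\cdot)g_1^{-1}$. So $\tr(AY)$, and the coefficients of $s^3$, $t^3$, $st^2$ and $ss't$ in $\det(sX+s'Y+tZ)$, are $L$-invariant polynomials in $(y,y\wedge y',z)$. Their multidegrees are
\[\vp_1+\vp_3,\qquad3\vp_3,\qquad3\vp_6,\qquad\vp_3+2\vp_6,\qquad2\vp_3+\vp_6.\]
Up to duality these are the weights \eqref{eq:five}. By the Borel--Weil theorem, it suffices to show that these polynomials are nonzero at a triple of highest weight vectors for some Borel subgroup.

The triples of diagonal matrices form the fixed space of the torus $\{(g,g,g)\mid g\text{ diagonal}\}$. Identify them with matrices $(m_{ij})$ by $A_{ii}=m_{ii}$, $B_{ii}=m_{jk}$, $C_{ii}=m_{kj}$, for $(i,j,k)$ in cyclic order. The cubic form becomes $\det(m_{ij})$. The centralizer of the torus, of type $A_2A_2$, acts by left and right multiplication. Consider
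\[y=e\otimes f,\qquad y'=e\otimes f',\qquad z=\eta\otimes(f\times f'),\qquad\text{where }\eta(e)=0.\]
For nonzero $e$, $\eta$ and $f\times f'$, this centralizer moves $(y,y\wedge y',z)$ to a triple of weight vectors, of weights $\mu_{11}$, $\mu_{11}+\mu_{12}$ and $-\mu_{33}$. These weights have the same scalar products as $\vp_1,\vp_3,\vp_6$, so they lie in a common chamber. Thus our triple has the required form.

Take $e=(1,1,1)$, $f=(0,1,-1)$, $f'=(-1,1,0)$ and $\eta=(1,1,-2)$. Then $X=-\mathrm{Id}$, $Y=-D$ and $Z=\diag(1,1,-2)$. We get $\tr(AY)=1$ and
\[\det(sX+s'Y+tZ)=-(t-s)^2(s+s'+2t).\]
The four coefficients are $-1,-2,3,2$.
\end{proof}

\begin{proposition}\label{A4}
Table~\ref{tab:exceptional} is correct for $A_4$ and $A_4A_1$.
\end{proposition}
\begin{proof}
We apply Proposition~\ref{wall} to the following coweights:
\begin{align*}
\xi_1&=\vp_4-\vp_2-\vp_6,&\langle\lambda,\xi_1\rangle&=x_4-u,\\
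\xi_2&=\vp_1+\vp_2-2\vp_3+\vp_5,&\langle\lambda,\xi_2\rangle&=x_2+x_4-v,\\
\xi_3&=\vp_2+\vp_3-\vp_4+\vp_5-2\vp_6,&\langle\lambda,\xi_3\rangle&=x_2+x_4-2u.
\end{align*}
Reflecting repeatedly in a simple root on which they are negative takes them to $\vp_1$, $\vp_5$, $\vp_3$ in $6$, $9$, $9$ steps. So $\ng(\Delta^+)=6,9,9$ respectively.

For $\xi_1$, let $L$ have simple roots $\alpha_2,\alpha_4,\alpha_5,\alpha_6$. Then $\xi_1$ splits $\GL_5$ into blocks of sizes $3$ and~$2$. So $\ng(\Delta_L)=6$, and $L\cap M$ is $\GL_3\times\GL_2$ in a group $M$ of type~$D_5$.

For $\xi_2$, add $\alpha_1$ to these simple roots. Then $\xi_2$ splits $\GL_5$ into blocks of sizes $1,2,2$ and is nonzero on~$\alpha_1$. So $\ng(\Delta_L)=9$. The group $M$ has type $A_4A_1$, and the two simple roots $\alpha_4,\alpha_6$ of $L\cap M$ lie in its $A_4$ factor. Since $\xi_3$ is $W$-conjugate to $-\xi_2$, a conjugate of this $L$ has the same properties for~$\xi_3$. This proves~(a) in all three cases.

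Write $\alpha_{ij\cdots}=\alpha_i+\alpha_j+\cdots$. The simple roots of~$M$, in Bourbaki order, are:
\begin{align*}
\xi_1&:\ \alpha_5,\ \alpha_{24},\ \alpha_3,\ \alpha_1,\ \alpha_{456};\\
\xi_2&:\ \alpha_4,\ \alpha_{2345},\ \alpha_6,\ \alpha_{1345}\quad\text{and}\quad\alpha_{1234};\\
\xi_3&:\ \alpha_{34},\ \alpha_1,\ \alpha_{23456},\ \alpha_{45}\quad\text{and}\quad\alpha_{24}.
\end{align*}
For each $\xi_i$ we list five weights $\lambda\perp\xi_i$, with their restrictions $\nu$ to the $D_5$ or $A_4$ factor of~$M$. For $\xi_2$ and $\xi_3$, their labels on the $A_1$ factor are even.
\begin{center}\footnotesize
\begin{tabular}{ll|ll|ll}
\multicolumn{2}{c|}{$\xi_1$}&\multicolumn{2}{c|}{$\xi_2$}&\multicolumn{2}{c}{$\xi_3$}\\\hline
$\vp_2$&$(1,1,0,0,0)$&$\vp_1+\vp_3$&$(1,1,0,0,-2)$&$\vp_1+\vp_6$&$(1,1,0,-1,-1)$\\
$\vp_1+\vp_6$&$(1,1,1,1,0)$&$2\vp_3+\vp_6$&$(2,2,0,-1,-3)$&$\vp_5+\vp_6$&$(1,1,1,-1,-2)$\\
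$\vp_5+\vp_6$&$(2,1,1,1,1)$&$\vp_2+3\vp_3$&$(3,3,-1,-1,-4)$&$\vp_3+2\vp_6$&$(2,1,1,-2,-2)$\\
$\vp_3+2\vp_6$&$(2,2,2,1,1)$&$3\vp_3+\vp_4$&$(4,3,-1,-1,-5)$&$\vp_2+\vp_4+3\vp_6$&$(3,2,2,-3,-4)$\\
$\vp_4+3\vp_6$&$(3,3,2,2,2)$&$4\vp_3+\vp_5$&$(4,4,-1,-1,-6)$&$2\vp_4+3\vp_6$&$(4,2,2,-3,-5)$
\end{tabular}
\end{center}
All these weights satisfy $V_\lambda(M)^{L\cap M}\neq0$. For $\xi_1$, the condition in Table~\ref{tab:classical} reads $\nu_1+\nu_2\geq\nu_3+\nu_4+|\nu_5|$. For $\xi_2$ and $\xi_3$, put $b=\max(\nu_2,-\nu_4)$ and $c=|\nu_3|$. Then $(b,c,-c,-b)$ interlaces~$\nu$, and this self-dual $\GL_4$-module has a vector fixed by $\GL_2\times\GL_2$.

The sum of each list is strictly dominant, so (b) holds by Lemma~\ref{add}. Proposition~\ref{wall}, duality and the inclusion $A_4\subset A_4A_1$ now show that the inequalities of Table~\ref{tab:exceptional} are necessary. They also show that all fifteen weights belong to the monoid of~$A_4$, and that the last ten belong to the monoid of $A_4A_1$.

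Conversely, let $\lambda\in Q^+$ satisfy the inequalities for~$L$. Self-dual weights lie in $\MM(L)$ by Lemma~\ref{nilp}. If $u\geq0$, write
\[\lambda=x_1(\vp_1+\vp_6)+x_3(\vp_3+2\vp_6)+x_5(\vp_5+\vp_6)+(x_2\vp_2+x_4\vp_4+3u\vp_6).\]
For $A_4$, the last term is a sum of weights $\vp_2$, $\vp_4$ and $\vp_4+3\vp_6$, because $u\leq x_4$. For $A_4A_1$, we use $\vp_2+\vp_4+3\vp_6$ and $2\vp_4+3\vp_6$ in place of $\vp_4+3\vp_6$. This is possible because also $2u\leq x_2+x_4$.

If $v\geq0$, write
\[\lambda=x_1(\vp_1+\vp_3)+x_5(4\vp_3+\vp_5)+x_6(2\vp_3+\vp_6)+(x_2\vp_2+x_4\vp_4+3v\vp_3).\]
For $A_4$, the last term lies in $\MM(L)$ by Lemma~\ref{D5}. For $A_4A_1$, we use $\vp_2+3\vp_3$, $3\vp_3+\vp_4$ and $v\leq x_2+x_4$.

By duality, we may now assume that $u,v,u^*,v^*\leq-1$. Subtracting one of $\vp_2$, $\vp_4$, $\vp_1+\vp_6$, $\vp_3+\vp_5$ raises each of these numbers by at most~$1$. If the difference is dominant, it therefore satisfies the inequalities, and we conclude by induction on $\sum x_i$. Otherwise, up to duality, $x_2=x_4=x_5=x_1x_6=0$. If $x_6=0$, then $u^*+v=0$, which is impossible. So $x_1=0$, and
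\[\lambda=-u(2\vp_3+\vp_6)-v(\vp_3+2\vp_6)\in\MM(L).\qedhere\]
\end{proof}

\begin{proof}[Proof of the Main Theorem for $E_6$, $E_7$ and $E_8$]
For $E_7$ and $E_8$, combine Lemma~\ref{nilp}, Proposition~\ref{heis} and the symmetric case. In $E_6$, the types $D_5$, $A_5$, $A_4A_1$ and $A_4$ have been treated. Every other proper Levi subgroup is conjugate to a subgroup of one of type $D_4$, $A_3A_1$ or $A_2A_2A_1$. Lemmas \ref{D5} and~\ref{A2A2A1} apply to these.
\end{proof}

\section{Type $A$}\label{sec:A}

Let $L=\GL_{n_1}\times\dots\times\GL_{n_k}\subset\GL_n$, and let $\chi_\ba=\prod_j\det_j^{a_j}$ be a character of~$L$. Part~(i) of the Main Theorem is the case $\ba=\mathbf0$ of the following statement.

\begin{proposition}
The character $\chi_\ba$ occurs in $V_\lambda(\GL_n)$ if and only if $\lambda\in\HH(\bn,\ba)$.
\end{proposition}
\begin{proof}
We use induction on~$n$. We may assume $|\lambda|=\ba\cdot\bn$, which is clearly necessary. For large~$h$, the multiplicity of $\chi_\ba$ is the coefficient of $s_{\lambda+(h^n)}$ in the product of the Schur functions of the rectangles $((a_j+h)^{n_j})$. This product is a skew Schur function, so the multiplicity is a Littlewood--Richardson coefficient. By saturation \cite{KT99}, it is nonzero if and only if $\chi_\ba^r$ occurs in $V_{r\lambda}$ for some $r\geq1$. This means that a general flag $F_\bullet$ in $\CC^n$ is semistable for~$L$, with respect to the line bundle with space of sections $V_\lambda\otimes\chi_\ba^{-1}$.

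Call a subspace \emph{graded of dimension $\bd$} if it has the form $S=\bigoplus S_j$ with $S_j\subset\CC^{n_j}$ of dimension~$d_j$. Put
\[I(S)=\{i\mid S\cap F_{n+1-i}\neq S\cap F_{n-i}\}.\]
One-parameter subgroups of~$L$ correspond to filtrations by graded subspaces. The Mumford weight of such a subgroup is the sum, over the steps $S$ of the filtration, of $\sum_{i\in I(S)}\lambda_i-\ba\cdot\bd$. So $F_\bullet$ is semistable if and only if \eqref{eq:horn} holds with $I=I(S)$ for all graded~$S$.

The graded subspaces of dimension~$\bd$ form the subvariety $Y=\prod\Gr(d_j,n_j)$ of $\Gr(d,n)$. Suppose that $F_\bullet$ is general. By Kleiman's transversality theorem, some $S\in Y$ has $I(S)\geq I$ termwise if and only if the Schubert class $\sigma_{\pi(I)}$ has nonzero restriction to~$Y$. Increasing $I$ strengthens \eqref{eq:horn}. Multiplying by the ample class $\sigma_1$ and using Pieri's rule, we see that only the classes of top degree on~$Y$ need to be considered.

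The tautological bundle on~$Y$ is the direct sum of those of the factors. Hence the degree of $\sigma_\pi$ on~$Y$ is the coefficient of $s_\pi$ in the product of the Schur functions of the rectangles $((n_j-d_j)^{d_j})$. This is the multiplicity of the character $\chi_{\bn-\bd}$ of $\prod\GL_{d_j}$ in $V_\pi(\GL_d)$. By induction, it is nonzero exactly when $\pi\in\HH(\bd,\bn-\bd)$.
\end{proof}

We write $\lambda\cup\lambda'$ for the nonincreasing rearrangement of the concatenation of $\lambda$ and~$\lambda'$.

\begin{lemma}\label{unionA}
If $\lambda\in\HH(\bn,\mathbf0)$ and $\lambda'\in\HH(\bn',\mathbf0)$, then $\lambda\cup\lambda'\in\HH(\bn+\bn',\mathbf0)$.
\end{lemma}
\begin{proof}
Transpose the partitions in the first paragraph of the previous proof, using the same $h$ for $\lambda$ and~$\lambda'$. Union becomes addition. Nonvanishing of tensor product multiplicities is preserved under addition, by Lemma~\ref{add}.
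\end{proof}

\section{Types $B$, $C$ and $D$: the setup}\label{sec:setup}

Let $\Gamma_N$ be $\Sp_N$ or $\OO_N$. Its irreducible modules $U_\lambda$ are indexed by Young diagrams. Their column heights $h_1\geq h_2\geq\cdots$ satisfy $h_1\leq N/2$ in the symplectic case, and $h_1+h_2\leq N$ in the orthogonal case.

In the orthogonal case, replacing $h_1$ by $N-h_1$ does not change the restriction of $U_\lambda$ to $\SO_N$. This restriction is $V_\lambda$ if $h_1<N/2$, and $V_\lambda\oplus V_{\sigma\lambda}$ if $h_1=N/2$.

For $N=2\sum n_j+\ell$, put
\[\Gamma_{\bn,\ell}=\GL_{n_1}\times\dots\times\GL_{n_k}\times\Gamma_\ell\subset\Gamma_N.\]
Here the $n_j$ need not be ordered, and blocks of size zero are allowed.

\subsection{Skew Howe duality}

Fix $d\geq2$, and let $\g'$ be $\lie{sp}_{2d}$ in the symplectic case and $\lie{so}_{2d}$ in the orthogonal case. Skew Howe duality \cite{How95} states that
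\[\Lambda(\CC^N\otimes\CC^d)=\bigoplus_{\lambda_1\leq d}U_\lambda\otimes V_{\lambda^\dagger}(\g'),\qquad\lambda^\dagger=(N/2-h_d,\dots,N/2-h_1).\]
Let $R_a$ be the restriction to~$\g'$ of the $\lie{sl}_{2d}$-module of highest weight $a\vp_d$. Put $F_\ell=V_{(\ell/2,\dots,\ell/2)}(\g')$.

\begin{lemma}\label{howe}
For $\lambda_1\leq d$, the dimension of $U_\lambda^{\Gamma_{\bn,\ell}}$ is the multiplicity of $V_{\lambda^\dagger}(\g')$ in $R_{n_1}\otimes\dots\otimes R_{n_k}\otimes F_\ell$.
\end{lemma}
\begin{proof}
The exterior algebra factors according to the blocks. A block $\GL_a$ contributes $\Lambda(\CC^a\otimes\CC^{2d})\otimes\det^{-d}$, whose invariants are $R_a$ by the skew Cauchy formula. The invariants of the last block are $F_\ell$, by the duality for $\Gamma_\ell$.
\end{proof}

\begin{corollary}\label{union}
If $U_\lambda$ has a nonzero $\Gamma_{\bn,\ell}$-fixed vector and $U_{\lambda'}$ has a nonzero $\Gamma_{\bn',\ell'}$-fixed vector, then $U_{\lambda\cup\lambda'}$ has a nonzero $\Gamma_{\bn+\bn',\ell+\ell'}$-fixed vector.
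\end{corollary}
\begin{proof}
Take $d$ large. We have $(\lambda\cup\lambda')^\dagger=\lambda^\dagger+\lambda'^\dagger$. Apply Lemma~\ref{add} to the diagonal embedding of $\g'$ in $\lie{sl}_{2d}^k\oplus\g'$.
\end{proof}

\subsection{Diagrams with two columns}

\begin{lemma}\label{two}
In the orthogonal case, let $\lambda$ have two columns, of heights $i\geq j\geq0$, with $i\equiv j\pmod2$.
\begin{itemize}
\item[(1)] Suppose $N=2p+\ell$ with $\ell\geq1$ and $i\leq2p$. If $j$ is odd, suppose also that $i+j<N$. Then $U_\lambda$ has a nonzero vector fixed by $\GL_p\times\OO_\ell$.
\item[(2)] Suppose that $i=j=N/2=a+b+c$ is odd, with $a,b,c\geq1$ and $a+b>c$. Then $U_\lambda$ has a nonzero vector fixed by $\GL_a\times\GL_b\times\OO_{2c}$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $d=2$, so that $\g'=\lie{sl}_2\oplus\lie{sl}_2$. Write $[r,r']=S^r\CC^2\boxtimes S^{r'}\CC^2$. Then $V_{\lambda^\dagger}=[N-i-j,\,i-j]$ and $F_\ell=[\ell,0]$. The module $R_a$ consists of the harmonic polynomials of degree~$a$ on $\Lambda^2\CC^4=[2,0]\oplus[0,2]$. Therefore
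\[R_a=\bigoplus[2s,2t],\qquad s,t\geq0,\quad s+t\leq a,\quad s+t\equiv a\pmod2.\]

(1) Let $r$ be the largest even integer not exceeding $\min(j,2p-i)$. The hypotheses give $r\geq0$ and $r\geq j-\ell$. Put $t=(i-j)/2$ and $s=p-t-r$. The three triangle inequalities for $(2s,\ \ell,\ N-i-j)$ are exactly $r\leq j$, $r\leq2p-i$ and $r\geq j-\ell$. They hold, and in particular $s\geq0$. So $V_{\lambda^\dagger}$ occurs in $[2s,2t]\otimes F_\ell\subset R_p\otimes F_\ell$.

(2) We may assume $a\geq b$. Put $s=\min(a,b+c-1)$, which has the same parity as~$a$. The triple $(s,b,c)$ satisfies the triangle inequalities. So the trivial module $V_{\lambda^\dagger}$ occurs in $[2s,0]\otimes[2b,0]\otimes[2c,0]\subset R_a\otimes R_b\otimes F_{2c}$.
\end{proof}

\section{Types $B$, $C$ and $D$: the proof}\label{sec:BCD}

In types $B$ and $D$, the group $L$ contains $\GL_1^{n-m}\times G_m$, which comes from a real form. So the Main Theorem of \cite{Smi20} gives the necessity of the conditions in the first and last lines of Table~\ref{tab:classical}.

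\subsection{Type $B_n$}

Put $p=n-m$ and $N=2n+1$, and let $\lambda$ satisfy the conditions. All its columns have height at most~$2p$. If $|\lambda|$ is odd, then $h_1\geq2m+1$, and we replace $h_1$ by $N-h_1\leq2p$. In either case we obtain a diagram of even size for $\OO_N$.

Split this diagram into single columns of even height and pairs of columns of odd height. The heights in a pair have an even sum, which is therefore less than~$N$. By Lemma~\ref{two}(1), each piece has a vector fixed by $\GL_p\times\SO_{2m+1}\supset L$. The $\SO_N$-highest weights of the pieces add up to~$\lambda$, so $\lambda\in\MM(L)$.

\subsection{Type $C_n$}

We use two classical facts. First, $V_\nu(\Sp_{2a})$ has a $\GL_a$-fixed vector only if all $\nu_i$ are even. Second, if $V_\nu(\Sp_{2n-2q})$ occurs in $V_\lambda$, then $\lambda_i\geq\nu_i\geq\lambda_{i+2q}$ for $i\leq n-q$.

Let $\lambda\in\MM(L)$. Taking $q=n-m$ and $\nu=0$ gives $\lambda_{2(n-m)+1}=0$. Taking $q=n-n_1$ gives a weight $\nu$ with even parts, so we cannot have $\lambda_i=\lambda_{i+2q}$ odd. The conditions are therefore necessary. For sufficiency we start with a special case.

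\begin{lemma}\label{Cstep}
Suppose that $|\lambda|$ is even, that $\lambda$ has at most $2(n-m)$ nonzero parts, and that it has at most $2(n-n_j)$ odd parts for every~$j$. Then $\lambda\in\MM(L)$.
\end{lemma}
\begin{proof}
We regard $\lambda$ as having exactly $n$ parts, and argue by induction on~$n$. By Corollary~\ref{union}, we may remove any of the following:
\begin{itemize}
\item[($\alpha$)] an even part, and one unit from a $\GL$ block;
\item[($\beta$)] a zero part, and one unit from~$m$;
\item[($\gamma$)] two parts of equal parity, and one unit from each of two different blocks.
\end{itemize}
Indeed, for~($\gamma$), the subgroup $\GL_1\times\Sp_2$ of $\Sp_4$ fixes vectors in $V_{(2,0)}$ and $V_{(1,1)}$. Hence so does $\GL_1\times\GL_1$.

Suppose that all parts are even. Use ($\alpha$) if $m=0$. Use ($\beta$) if $m>0=\lambda_n$. Otherwise use ($\gamma$), with $m$ as one of the two blocks. The hypotheses are preserved.

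Suppose that there are odd parts. Then no block has size~$n$. Apply ($\gamma$) to two odd parts and the two largest blocks, preferring $m$ in case of a tie. For these two blocks, the bound and the number of parts it constrains both drop by~$2$. Any other nonzero block has size $s\leq n/3$. Its new bound $2(n-2-s)$ is at least $n-2$, hence automatic, unless $n=3$ and $s=1$. In that case it is a $\GL$ block, and no odd part remains.
\end{proof}

If $2n_1\leq n$, the lemma covers all the required weights. Suppose that $2n_1>n$, and put $q=n-n_1$. We may enlarge $L$ to $\GL_{n_1}\times\Sp_{2q}$, for which the bound on nonzero parts is vacuous.

Cut $\lambda$ into diagrams made of the columns $2j-1$ and~$2j$. The number of odd parts of the $j$-th diagram is the multiplicity of $2j-1$ in~$\lambda$, which is at most~$2q$. The diagrams of even size are covered by Lemma~\ref{Cstep}. In particular, the result holds whenever every odd part has even multiplicity.

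The diagrams of odd size can be grouped in pairs. The sum of a pair has parts at most~$4$, and both $1$ and $3$ have odd multiplicity at most $2q-1$. Remove one part $1$ and one part $3$ by~($\gamma$). What remains has even multiplicities of odd parts, at most $2(q-1)$. By the case just treated, it has a vector fixed by $\GL_{n_1-1}\times\Sp_{2q-2}$. This finishes type~$C_n$.

\subsection{Type $D_n$: the general case}\label{sec:Dgen}

The subgroup $\GL_n$ is symmetric, and its line in Table~\ref{tab:classical} is classical \cite{Kra79}. Assume $L\neq\GL_n$.

For $p,r\geq1$ with $p+r=n$, the group $\GL_p\times\SO_{2r}$ is normalized by an element of determinant~$-1$. So its monoid is $\sigma$-stable. By Lemma~\ref{two}(1), this monoid contains
\begin{equation}\label{eq:Dgens}
c_i\quad(i\text{ even}),\qquad c_i+c_j\quad(i,j\text{ odd},\ (i,j)\neq(n,n)),\qquad\text{for }i,j\leq\min(n,2p).
\end{equation}
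This is also valid for $n=2$. Together with $2c_n$ when $n$ is odd and $2p>n$, these weights generate all $\lambda\in Q^+$ with $\lambda_{2p+1}=0$ and $\lambda_n\geq0$.

Up to~$\sigma$, the group $L$ lies in such a subgroup. We take $r=m$ if $m\geq2$. We take $r=n_k$ if $m=0$, and then $2p\geq n$.

For the last line of the table, it remains to treat $2c_n$ when $n$ is odd and $2p>n$. In that line $L$ then has at least three blocks. So it lies in $\GL_a\times\GL_b\times\SO_{2r}$ with $a+b=p>r$, and Lemma~\ref{two}(2) applies.

\subsection{Type $D_n$: odd rank and two blocks}

Since $n$ is odd, we have $\sigma\lambda=\lambda^*$, and we may assume $\lambda_n\geq0$. Let $o$ be the number of columns of~$\lambda$ of odd height less than~$n$. For $\lambda\in Q^+$ we have $\lambda_n\equiv o\pmod2$. If $\lambda_n\leq o$, then $\lambda$ is a sum of weights \eqref{eq:Dgens}, so it lies in $\MM(L)$. When proving sufficiency, we may thus assume $\lambda_n>o$.

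\begin{proof}[Proof for $L=\GL_p\times\SO_{2m}$, $p>m\geq2$]
Take $\xi=e_1-e_{n-1}-e_n$. The positive roots that are negative on~$\xi$ are $e_i+e_{n-1}$ and $e_i+e_n$ for $2\leq i\leq n-2$, and $e_{n-1}+e_n$. So $\ng(\Delta^+)=2n-5$. Place $\GL_p$ on the coordinates $1,\dots,p-1,n$, and $\SO_{2m}$ on the others. Then
\[\ng(\Delta_L)=(2p-3)+(2m-2)=2n-5.\]

We have $M=\GL_3\times\SO_{2n-6}$ and $L\cap M=\GL_1^3\times\GL_{p-2}\times\SO_{2m-2}$. The highest weight of $V_\lambda(M)$ is $(\lambda_1,-\lambda_n,-\lambda_{n-1})$ on the first factor and $(\lambda_2,\dots,\lambda_{n-2})$ on the second.

Let $\lambda\in Q^+$ satisfy $\lambda_1=\lambda_{n-1}+\lambda_n$. The first factor then has a zero weight. The second has even size, and $n-3$ is even with $2(p-2)\geq n-3$. By \eqref{eq:Dgens}, we get $V_\lambda(M)^{L\cap M}\neq0$. Some of these $\lambda$ are strictly dominant. So Proposition~\ref{wall} shows that the inequality is necessary, and that all these $\lambda$ lie in $\MM(L)$.

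The inequality says that $\lambda_n$ is at most the number of columns of height at most $n-2$. Pair each of the $o$ odd columns with a column of height~$n$. The number of remaining columns of height~$n$ is even. They can be grouped with even columns into weights $c_i+c_j+2c_n$, with $i,j\leq n-3$. These weights lie on the wall, and what is left is a sum of even columns.
\end{proof}

\begin{proof}[Proof for $L=\GL_p\times\GL_q$, $p>q\geq1$]
Take $\xi=\frac12\sum\eps_ie_i$, and put $f(i)=\eps_1+\dots+\eps_i$. Then $f(n)=-1$, and for $i<n$ we have
\[0\leq f(i)\leq\min(i,\,n-1-i,\,q),\qquad f(i)\equiv i\pmod2.\]
The inequality $\langle\lambda,\xi\rangle\geq0$ says that $\lambda_n\leq\sum f(h)$, where $h$ runs over the heights of the columns shorter than~$n$.

\emph{Condition (a).} The number $\ng(\Delta^+)$ is the sum of the $n-i$ over the indices with $\eps_i=-1$. The nonzero terms are $p-1,p-3,\dots$ and $q-1,q-3,\dots$, so
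\[\ng(\Delta^+)=\lfloor p^2/4\rfloor+\lfloor q^2/4\rfloor.\]
Since $n$ is odd, all Levi subgroups $\GL_p\times\GL_q$ are conjugate. We choose $L$ so that $\xi$ splits each of its two blocks as evenly as possible. Then (a) holds, and $L\cap M$ is the Levi subgroup of $M=\GL_n$ with blocks
\[\bn(p,q)=(\lceil p/2\rceil,\lfloor p/2\rfloor,\lceil q/2\rceil,\lfloor q/2\rfloor).\]
The highest weight of $V_\lambda(M)$ is the nonincreasing rearrangement of $(\eps_i\lambda_i)_i$.

\emph{Condition (b).} For $a\geq0$, let $\kappa_a\in\ZZ^{2a+1}$ have $a$ entries equal to $a+1$ and $a+1$ entries equal to~$-a$. The partitions $(2a,2a-2,\dots,2)$ and $(2a-1,2a-3,\dots,1)$ are complementary in the rectangle with $a$ rows of length $2a+1$. Twisting by $\det^{-a}$, we see that $V_{\kappa_a}(\GL_{2a+1})$ contains
\[V_{(a,a-2,\dots,-a)}(\GL_{a+1})\boxtimes V_{(a-1,a-3,\dots,1-a)}(\GL_a).\]
Each factor has a highest weight made of pairs $(x,-x)$ and at most one further zero. By Lemma~\ref{unionA}, it has a vector fixed by the Levi subgroup with two blocks of sizes as equal as possible. Hence $\kappa_a\in\HH(\bn(a+1,a),\mathbf0)$.

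Now let $i<n$, $a=f(i)$ and $\lambda=c_i+ac_n$. The sequence $(\eps_j\lambda_j)_j$ consists of $\kappa_a$ and of pairs $(x,-x)$. The vector $\bn(p,q)-\bn(a+1,a)$ is nonnegative and has even sum. Its first two entries differ by at most~$1$, and so do its last two. It is therefore a sum of vectors having a $1$ in two distinct places and zeros elsewhere. By Lemma~\ref{unionA}, $V_\lambda(M)^{L\cap M}\neq0$. The sum of these $n-1$ weights is strictly dominant, which gives~(b).

Proposition~\ref{wall} now shows that the inequality is necessary. Applied to $(p,q)=(a+1,a)$ and $i=a$, it also shows that for every $a\geq1$, the partition
\begin{equation}\label{eq:core}
\big((a+1)^a,\ a^{a+1}\big)\qquad\text{(exponents denote multiplicities)}
\end{equation}
has a vector fixed by $\GL_{a+1}\times\GL_a\subset\SO_{4a+2}$.

\emph{Sufficiency.} Let $i<n$ and $1\leq a\leq f(i)$, with $a\equiv i\pmod2$. The partition $c_i+ac_n$ is the union of \eqref{eq:core} and of pairs of equal parts $(x,x)$. The $\OO_4$-module $U_{(x,x)}$ has a vector fixed by $\GL_2$, hence by $\GL_1\times\GL_1$. The numbers $p-a-1$ and $q-a$ are nonnegative and have even sum. By Corollary~\ref{union}, $U_{c_i+ac_n}$ has an $L$-fixed vector. Its two $\SO_{2n}$-components are dual to each other, so $c_i+ac_n\in\MM(L)$. For $a=0$ and $i$ even, the same conclusion follows from \eqref{eq:Dgens}.

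Finally, let $\lambda\in Q^+$ satisfy $o<\lambda_n\leq\sum f(h)$. To each column of height $h<n$, attach an integer $a$ with $0\leq a\leq f(h)$ and $a\equiv h\pmod2$. The total of these integers can take each of the values $o,o+2,\dots,\sum f(h)$, and in particular the value~$\lambda_n$. Then $\lambda$ is the sum of the weights $c_h+ac_n$, so $\lambda\in\MM(L)$.
\end{proof}

This completes the proof of the Main Theorem.

\end{document}
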